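\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pihat}{\widehat{\pi}}
\newcommand{\srank}{\mathrm{srank}}
\newcommand{\qrank}{\mathrm{qrank}}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[An Andrews-Stanley refinement for every prime $t\ge5$]
{An Andrews-Stanley Refinement for Every Prime $t\ge5$,\\
and Ramanujan's Congruences Modulo $7$ and $11$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berkovich and Garvan showed that the $5$-core crank splits the partitions of
$5n+4$ with a given Stanley rank mod $4$, or with a given BG-rank, into five
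equal classes. They asked for analogous refinements of Ramanujan's congruences
mod $7$ and mod $11$.

We extend their theorem to every prime $t\ge5$. A sum of Legendre symbols
attaches to each partition a polynomial over $\F_t$, its type, and a crank.
We prove that this crank splits the partitions of any given weight and BG-rank
that have type $T$ into $t$ equal classes if and only if $T$ is a permutation
polynomial. Each such type has a product generating function, which for $t=5$
is Ramanujan's identity for $p(5n+4)$. For $t=7$ and $11$ we obtain refinements
of Ramanujan's congruences, and of the Watson and Atkin congruences for all
powers of these primes. For example, the number of partitions of $7n+5$ with
content sum $\equiv1\pmod 7$ is a multiple of $7$. Finally, we give a second
statistic that sorts all partitions of $7n+5$ and of $11n+6$ into classes,
each of which is split evenly by a crank.
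\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The number $p(n)$ of partitions of $n$ satisfies Ramanujan's congruences
\begin{align}
p(5n+4)&\equiv0\pmod 5,\label{eq:ram5}\\
p(7n+5)&\equiv0\pmod 7,\label{eq:ram7}\\
p(11n+6)&\equiv0\pmod{11}.\label{eq:ram11}
\end{align}
With $E(q)=\prod_{m\ge1}(1-q^m)$, the first is visible in his identity
\begin{equation}\label{eq:rambest}
\sum_{n\ge0}p(5n+4)q^n=5\,\frac{E(q^5)^5}{E(q)^6}.
\end{equation}
Watson \cite{Wa} and Atkin \cite{At} extended the other two to prime powers.
For $k\ge1$,
\begin{equation}\label{eq:WA}
\begin{aligned}
p(n)&\equiv0\pmod{7^{\fl{k/2}+1}}&&\text{if }24n\equiv1\pmod{7^k},\\
p(n)&\equiv0\pmod{11^k}&&\text{if }24n\equiv1\pmod{11^k}.
\end{aligned}
\end{equation}
Dyson's rank \cite{Dy,ASD} explains \eqref{eq:ram5} and \eqref{eq:ram7} by
sorting the partitions into classes of equal size. The Andrews-Garvan crank
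\cite{AG} does this for all three congruences, and so do the $t$-core cranks of
Garvan, Kim and Stanton \cite{GKS}. Cores also yield cranks mod $25$ and
mod $49$ \cite{GKS,G2}.

Write $\mathcal O(\pi)$ for the number of odd parts of a partition $\pi$ and
$\pi'$ for its conjugate. The Stanley rank \cite{St} is the even integer
\[
\srank(\pi)=\mathcal O(\pi)-\mathcal O(\pi').
\]
Let $p_i(n)$ count the partitions of $n$ with $\srank\equiv i\pmod4$.
Andrews \cite{An} found that
\begin{equation}\label{eq:andrews}
p_0(5n+4)\equiv p_2(5n+4)\equiv0\pmod5.
\end{equation}
Berkovich and Garvan \cite{BG1} explained \eqref{eq:andrews} with two
statistics. In particular, their Theorem 4.1 says that the $5$-core crank is
equidistributed mod $5$ on each of the two sets being counted. They later
introduced the BG-rank \cite{BG2}, which together with the weight determines
the srank mod $4$, and showed that the equidistribution persists when the
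BG-rank is fixed \cite[Theorem 4.1]{BG3}. Xiong \cite{X} has recently added a
positivity theorem to this. All of these results concern the prime $5$.
Swisher \cite{Sw} proved that $p_0$ and $p$ share congruences modulo powers of
any prime $t\ge5$ along suitable progressions. These cannot be the progressions
in \eqref{eq:ram7} and \eqref{eq:ram11}, because
\begin{equation}\label{eq:fail}
p_0(5)=5,\quad p_2(5)=2,\qquad p_0(6)=1,\quad p_2(6)=10.
\end{equation}
The paper \cite{BG1} ends by asking for an analogue of the Stanley rank that
refines \eqref{eq:ram7} and \eqref{eq:ram11}.

Here we extend the Berkovich-Garvan theorem to all primes $t\ge5$ and answer
their question. For $\pi=(\lambda_1,\lambda_2,\dots)$ with at most $N$ positive
parts, consider the sum of Legendre symbols
\begin{equation}\label{eq:W}
W_\pi(N)=\sum_{i=1}^N\left(\frac{\lambda_i+N-i}{t}\right).
\end{equation}
It has period $t$ in $N$. We call $\pi$ \emph{complete} if its $t$ values over
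a period form a complete residue system mod $t$. Our main result,
Theorem~\ref{thm:main}, provides a crank that divides the complete partitions
of $n$ with a given srank mod $4$, or a given BG-rank, into $t$ equal classes.
For $t=5$ the complete partitions are exactly those of weight $5n+4$, and we
recover Theorem 4.1 of both \cite{BG1} and \cite{BG3}. For larger $t$ one has
to pass to a subset of the progression, by \eqref{eq:fail} and because $p(n)$
has no Ramanujan congruence for $t\ge13$ \cite{AB}. Theorem~\ref{thm:main} also
contains a converse, and an analogue of \eqref{eq:rambest} for every $t$.

The case $t=7$ is especially simple. Let $C_k(\pi)$ be the sum of $(j-i)^k$
over the cells $(i,j)$ of the diagram of $\pi$. Then
$\srank\equiv2C_1\pmod4$, so \eqref{eq:andrews} is a statement about $C_1$
mod $2$. Its counterpart for $7$ involves $C_1$ mod $7$:
\begin{equation}\label{eq:seven}
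\sum_{n\ge0}\#\{\pi:\abs\pi=7n+5,\ C_1(\pi)\equiv1\ (\mathrm{mod}\ 7)\}\,q^n
=7q\,\frac{E(q^7)^7}{E(q)^8}.
\end{equation}
The factor $7$ is explained by the residue of $C_2$ mod $7$.

Section \ref{sec:cores} collects what we need about $t$-cores, and Section
\ref{sec:crank} contains the main theorem. In Section \ref{sec:refine} we make
it explicit for $t=5,7,11$, and show that the complete and the incomplete
partitions separately satisfy all of the congruences \eqref{eq:WA}. The crank
of Section \ref{sec:crank} is only shown to split the complete partitions. In
Section \ref{sec:qrank} we therefore give a second refinement of
\eqref{eq:ram7} and \eqref{eq:ram11}, in which every class is split by a crank.

\section{$t$-cores}\label{sec:cores}

Let $P$ be the set of all partitions, and let $\abs\pi$ be the weight of $\pi$.
The cell in row $i$ and column $j$ has \emph{content} $j-i$. The BG-rank is
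\[
\BG(\pi)=\sum_{(i,j)\in\pi}(-1)^{j-i}.
\]
The cell $(i,j)$ contributes $(-1)^{j-1}-(-1)^{i-1}$ to the srank. This is
$\pm2$ if its content is odd and $0$ otherwise. Hence
\begin{equation}\label{eq:srank}
\srank(\pi)\equiv\abs\pi-\BG(\pi)\equiv2C_1(\pi)\pmod4.
\end{equation}

Throughout, $t\ge5$ is prime, $\chi$ is the Legendre symbol mod $t$, and
\[
h=\frac{t-1}2,\qquad\delta=\frac{t^2-1}{24}.
\]
Coordinates in $\Z^t$ are numbered $0,\dots,t-1$, and subscripts are read
mod $t$. We write $\vec e_i$ for the unit vectors, $\vec1$ for their sum, and
\[
\Lambda=\{\vec x\in\Z^t:\vec x\cdot\vec1=0\}.
\]
If $r_i$ cells of $\pi$ have content $\equiv i\pmod t$, the $n$-vector
$\vec n\in\Lambda$ of $\pi$ is given by $n_i=r_i-r_{i+1}$. Let
$(\pihat_0,\dots,\pihat_{t-1})$ be the $t$-quotient of $\pi$. By Littlewood's
decomposition and the coding of $t$-cores in \cite{GKS} (see also
\cite[Section 2]{BG3}), the map
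$\pi\mapsto(\vec n,\pihat_0,\dots,\pihat_{t-1})$ is a bijection from $P$ onto
$\Lambda\times P^t$, and
\begin{equation}\label{eq:weightn}
\abs\pi=\frac t2\norm{\vec n}^2+\sum_{i=0}^{t-1}in_i
+t\sum_{i=0}^{t-1}\abs{\pihat_i}.
\end{equation}
Berkovich and Garvan \cite[(3.2)--(3.4)]{BG3} proved that
\begin{equation}\label{eq:BGn}
\BG(\pi)=\frac14\Bigl(1-\sum_{i=0}^{t-1}(-1)^{i+n_i}\Bigr)
+\sum_{i=0}^{t-1}(-1)^{i+n_i}\BG(\pihat_i).
\end{equation}

To complete the square in \eqref{eq:weightn}, put
\[
\vec\rho=(-h,-h+1,\dots,h),\qquad\vec v=t\vec n+\vec\rho.
\]
Then $\vec v$ ranges over
$\Lambda_\rho=\{\vec v\in\Lambda:\vec v\equiv\vec\rho\pmod t\}$.
Since $\norm{\vec\rho}^2=2t\delta$, formulas \eqref{eq:weightn} and
\eqref{eq:BGn} become
\begin{align}
\abs\pi+\delta&=\frac{\norm{\vec v}^2}{2t}+t\sum_i\abs{\pihat_i},
\label{eq:weightv}\\
1-4\BG(\pi)&=(-1)^h\sum_i(-1)^{v_i}\bigl(1-4\BG(\pihat_i)\bigr).
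\label{eq:BGv}
\end{align}
Summing $q^{\abs\pi+\delta}$ over $P$ gives the generating function of
$t$-cores in the form
\begin{equation}\label{eq:coregf}
\sum_{\vec v\in\Lambda_\rho}q^{\norm{\vec v}^2/(2t)}
=q^\delta\,\frac{E(q^t)^t}{E(q)}.
\end{equation}

\section{The Legendre crank}\label{sec:crank}

Replacing $N$ by $N+t$ in \eqref{eq:W} leaves the first $N$ terms unchanged and
adds $\chi(t-1)+\dots+\chi(0)=0$. So $W_\pi$ is an integer-valued function on
$\F_t$. For the empty partition we have $W_\emptyset(0)=0$ and
$W_\emptyset(x+1)-W_\emptyset(x)=\chi(x)$. Telescoping along the rows of $\pi$
gives
\begin{equation}\label{eq:Wcells}
W_\pi(x)-W_\emptyset(x)=\sum_c\bigl(\chi(x+c)-\chi(x+c-1)\bigr)
=\sum_in_i\,\chi(x+i),
\end{equation}
where $c$ runs over the contents of the cells of $\pi$.

Let $S$ be the symmetric $t\times t$ matrix with entries $\chi(x+i)$. Up to the
order of its rows, this is the classical Jacobsthal matrix. Its rows sum to
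zero, and $\sum_i\chi(x+i)\chi(y+i)$ equals $t-1$ for $x=y$ and $-1$ otherwise.
Therefore
\begin{equation}\label{eq:S2}
S\Lambda\subseteq\Lambda,\qquad S^2\vec x=t\vec x\quad(\vec x\in\Lambda).
\end{equation}
The number $\mu=-\frac1t\sum_{i=0}^{t-1}i\chi(i)$ is an integer, because
$i\chi(i)\equiv i^{h+1}\pmod t$ and $0<h+1<t-1$. We define the
\emph{$w$-vector} of $\pi$ by
\[
w_x=W_\pi(x)-\mu.
\]

\begin{lemma}\label{lem:w}
We have $\vec w\in\Lambda$, $t\vec w=S\vec v$ and $\vec v=S\vec w$. Moreover,
\begin{align}
\abs\pi+\delta&=\half\norm{\vec w}^2+t\sum_x\abs{\pihat_{-x}},
\label{eq:weightw}\\
1-4\BG(\pi)&=(-1)^h\sum_x(-1)^{w_x}\bigl(1-4\BG(\pihat_{-x})\bigr).
\label{eq:BGw}
\end{align}
\end{lemma}

\begin{proof}
The difference $\rho_{i-1}-\rho_i$ is $t-1$ for $i=0$ and $-1$ otherwise. Thus
\[
(S\vec\rho)_{x+1}-(S\vec\rho)_x=\sum_i\chi(x+i)(\rho_{i-1}-\rho_i)=t\chi(x).
\]
Since $(S\vec\rho)_0=-t\mu$, we get $(S\vec\rho)_x=t(W_\emptyset(x)-\mu)$.
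Now \eqref{eq:Wcells} gives $t\vec w=S\vec\rho+tS\vec n=S\vec v$. By
\eqref{eq:S2}, the integer vector $\vec w$ lies in $\Lambda$ and
$\vec v=S\vec w$. Hence $\norm{\vec v}^2=t\norm{\vec w}^2$, and
\eqref{eq:weightw} follows from \eqref{eq:weightv}. Finally,
\[
v_{-x}=\sum_i\chi(i-x)w_i\equiv\sum_{i\ne x}w_i\equiv w_x\pmod2,
\]
so \eqref{eq:BGw} follows from \eqref{eq:BGv}.
\end{proof}

Next we determine which vectors are $w$-vectors. Let $\mathcal F$ be the set of
monic polynomials in $\F_t[y]$ of degree $h+1$ that have no term in $y^h$.
Fractions occurring in these polynomials and their arguments are taken in
$\F_t$. For $F\in\mathcal F$ put
\[
\Lambda_F=\{\vec w\in\Lambda:
w_x\equiv2F(x-\half)-\mu\pmod t\ \text{ for all }x\}.
\]
These sets are disjoint, since $h+1<t$.

\begin{lemma}\label{lem:F}
The $w$-vector of any partition $\pi$ lies in $\Lambda_F$ for exactly one
$F=F_\pi\in\mathcal F$. For each $F\in\mathcal F$ the set $\Lambda_F$ is
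nonempty, and $\pi\mapsto(\vec w,\pihat_0,\dots,\pihat_{t-1})$ is a bijection
from $\{\pi:F_\pi=F\}$ onto $\Lambda_F\times P^t$.
\end{lemma}

\begin{proof}
As $h+1<t$, there is a unique $B\in\F_t[y]$ of degree $h+1$ with
\begin{equation}\label{eq:B}
B(y+\half)-B(y-\half)=\half y^h,\qquad B(-\half)=0.
\end{equation}
Comparing the coefficients of $y^h$ and $y^{h-1}$, and using $h+1=\half$ in
$\F_t$, we see that $B\in\mathcal F$. By Euler's criterion,
$W_\emptyset(x)\equiv2B(x-\half)\pmod t$. So by \eqref{eq:Wcells} we may take
\begin{equation}\label{eq:F}
\begin{aligned}
F_\pi(y)&=B(y)+\half\sum_c\bigl((y+c+\half)^h-(y+c-\half)^h\bigr)\\
&=B(y)+\half\sum_in_i\,(y+i+\half)^h.
\end{aligned}
\end{equation}
As $\vec n$ runs over $\Lambda$, the last sum runs over a vector space of
polynomials of degree less than $h$. This space contains the forward
differences of $(y+\half)^h$ of orders $1,\dots,h$, whose degrees are
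$h-1,\dots,0$. Hence every $F\in\mathcal F$ is $F_{\pi^0}$ for some partition
$\pi^0$.

Let $\vec w^{\,0}$ be the $w$-vector of $\pi^0$, and let $\vec w\in\Lambda_F$.
Then $S\vec w\equiv S\vec w^{\,0}\equiv\vec\rho\pmod t$, so
$\vec v=S\vec w$ lies in $\Lambda_\rho$. By Lemma \ref{lem:w} and
\eqref{eq:S2}, the partitions with $w$-vector $\vec w$ are precisely those with
this $\vec v$. There is one of them for each choice of $t$-quotient.
\end{proof}

We call $F_\pi(0)\in\F_t$ the \emph{Legendre crank} of $\pi$, and the
polynomial $F_\pi(y)-F_\pi(0)$ the \emph{type} of $\pi$. Thus $\pi$ is complete
exactly when its type permutes $\F_t$. Let $p(T,n)$ be the number of partitions
of $n$ of type $T$. We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $t\ge5$ be prime, and let $T\in\mathcal F$ with $T(0)=0$. The following are
equivalent.
\begin{enumerate}
\item[(i)] $T$ permutes $\F_t$.
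\item[(ii)] For all $n$ and $j$, the Legendre crank divides the partitions of
$n$ with type $T$ and BG-rank $j$ into $t$ equal classes.
\item[(iii)] For all $n$ and $i=0,2$, the Legendre crank divides the partitions
of $n$ with type $T$ and $\srank\equiv i\pmod4$ into $t$ equal classes.
\item[(iv)] $p(T,n)\equiv0\pmod t$ for all $n$.
\end{enumerate}
If they hold, then $p(T,n)=0$ unless $24n\equiv1\pmod t$, and
\begin{equation}\label{eq:product}
\sum_np(T,tn-\delta)\,q^n=t\,q^\delta\,\frac{E(q^t)^t}{E(q)^{t+1}}.
\end{equation}
\end{theorem}

\begin{proof}
Assume (i) and fix $k\in\F_t$. The $t$ residues that define $\Lambda_{T+k}$ are
distinct, so one fixed permutation of the coordinates carries $\Lambda_{T+k}$
onto $\Lambda_\rho$. Apply this permutation to the $t$ pairs
$(w_x,\pihat_{-x})$, and call the resulting pairs $(z_x,\tau_x)$. By Lemma
\ref{lem:F}, this is a bijection from the partitions of type $T$ and Legendre
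crank $k$ onto $\Lambda_\rho\times P^t$. The right sides of \eqref{eq:weightw}
and \eqref{eq:BGw} are symmetric in the pairs, so
\begin{align*}
\abs\pi+\delta&=t\Bigl(\frac{\norm{\vec z}^2}{2t}+\sum_x\abs{\tau_x}\Bigr),\\
1-4\BG(\pi)&=(-1)^h\sum_x(-1)^{z_x}\bigl(1-4\BG(\tau_x)\bigr).
\end{align*}
Neither expression involves $k$. Composing the bijection for one value of $k$
with the inverse of the bijection for another therefore preserves weight and
BG-rank. This proves (ii). The first expression and \eqref{eq:coregf} show that
$t$ divides $\abs\pi+\delta$, that is, $24\abs\pi\equiv1\pmod t$. They also
give \eqref{eq:product}.

By \eqref{eq:srank}, (ii) implies (iii), and clearly (iii) implies (iv).

Now assume (iv), and let $K=\bigcup_k\Lambda_{T+k}$. By Lemma \ref{lem:F} and
\eqref{eq:weightw}, the partitions of type $T$ of least weight correspond
bijectively to the shortest vectors of $K$. So $K$ has at least $t$ shortest
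vectors. If $\vec w\in K$, then $\vec w\pm(\vec1-t\vec e_x)\in K$, and
\[
\norm{\vec w\pm(\vec1-t\vec e_x)}^2=\norm{\vec w}^2+2t(h\mp w_x).
\]
Hence a shortest vector has all of its coordinates in $[-h,h]$. It must
therefore be one of the $t$ vectors $\vec w^{(k)}$, $k\in\F_t$, defined by
\[
w^{(k)}_x\equiv2T(x-\half)+k\pmod t,\qquad-h\le w^{(k)}_x\le h.
\]
It follows that all $t$ of these vectors belong to $K$, and so have coordinate
sum zero. In passing from $\vec w^{(k)}$ to $\vec w^{(k+1)}$, each coordinate
increases by $1$, except that those equal to $h$ become $-h$. The sum thus
changes by $t-t\,\#\{x:w^{(k)}_x=h\}$. Consequently $2T(x-\half)=h-k$ has
exactly one solution $x$ for each $k$, which is (i).
\end{proof}

For $t=5$, the passage from $\vec v$ to $\vec z$ proves that there are five
times as many $5$-cores of $5n+4$ as of $n$. A bijective proof of that fact by
a change of lattice coordinates was first given in \cite{GKS}.

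Complete partitions exist for every $t$. Indeed,
\begin{equation}\label{eq:binomial}
y^{h+1}+by\ \text{ permutes }\F_t\iff\chi(b^2-1)=1,
\end{equation}
because this polynomial multiplies squares by $b+1$ and nonsquares by $b-1$.
Since $\sum_b\chi(b^2-1)=-1$, there are $(t-3)/2$ such $b$.

They also make up a positive proportion of the partitions of $tn-\delta$. By
\eqref{eq:coregf}, the series \eqref{eq:product} has nonnegative, nondecreasing
coefficients. At $q=e^{-s}$ it is asymptotic to
$t^{1-t/2}\sqrt{s/(2\pi)}\,e^{t\pi^2/(6s)}$ as $s\to0^+$. Ingham's Tauberian
theorem \cite{In} and the Hardy-Ramanujan formula then give, for each type $T$
that permutes $\F_t$,
\begin{equation}\label{eq:density}
p(T,tn-\delta)\sim\frac{t^{(3-t)/2}}{4\sqrt3\,n}\,e^{\pi\sqrt{2tn/3}}
\sim t^{(5-t)/2}\,p(tn-\delta).
\end{equation}

\section{Refinement of Ramanujan's congruences mod $7$ and mod $11$}
\label{sec:refine}

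For $t=5,7,11$ the solutions of \eqref{eq:B} are, respectively,
\[
y^3+y,\qquad y^4+3y^2+4,\qquad y^6+7y^4+8y^2+7.
\]
Suppose that $24\abs\pi\equiv1\pmod t$, and write $C_k=C_k(\pi)$. Expanding the
first line of \eqref{eq:F}, we find that
\begin{equation}\label{eq:explicit}
F_\pi(y)=
\begin{cases}
y^3+C_1,&t=5,\\
y^4+3C_1y+5C_2+2,&t=7,\\
y^6-C_1y^3+(4C_2-1)y^2\\
\qquad{}-(C_3+3C_1)y+8C_4+4C_2+1,&t=11.
\end{cases}
\end{equation}

For $t=5$, every partition of $5n+4$ has type $y^3$, which permutes $\F_5$. The
$5$-core crank of \cite{BG1} is
\[
2+\sum_{i=-2}^2i\,r_{2-i}\equiv2+2\abs\pi-C_1\equiv-C_1\pmod5,
\]
the negative of the Legendre crank. So statements (iii) and (ii) of Theorem
\ref{thm:main} are the theorems of \cite{BG1} and \cite{BG3} quoted in the
introduction, and \eqref{eq:product} is \eqref{eq:rambest}.

For $t=7$, \eqref{eq:binomial} gives $b=\pm3$. Hence a partition of $7n+5$ is
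complete if and only if $C_1\equiv\pm1\pmod7$, and \eqref{eq:product} gives
\eqref{eq:seven}. By \eqref{eq:density}, about two sevenths of these partitions
are complete. For $t=11$, \eqref{eq:binomial} gives $b=\pm2,\pm4$. There are
further types that permute $\F_{11}$, such as $y^6+y^3+y^2+5y$; see Dickson
\cite{Di}. Using only the binomials, we have proved the following.

\begin{theorem}\label{thm:711}
Fix $i\in\{0,2\}$.
\begin{enumerate}
\item[(a)] Let $b=\pm1$. The residue of $C_2$ mod $7$ divides the partitions of
$7n+5$ with $C_1\equiv b\pmod7$ and $\srank\equiv i\pmod4$ into seven equal
classes.
\item[(b)] Let $b\in\{\pm2,\pm4\}$. The residue of $C_4$ mod $11$ divides the
partitions of $11n+6$ with $(C_1,C_2,C_3)\equiv(0,3,b)\pmod{11}$ and
$\srank\equiv i\pmod4$ into eleven equal classes.
\end{enumerate}
The same is true if the BG-rank is fixed in place of the srank mod $4$.
\end{theorem}

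Table \ref{tab:12} illustrates part (a). It lists the $14$ complete partitions
among the $77$ partitions of $12$. All of them have BG-rank $0$.

\begin{table}[ht]
\caption{}\label{tab:12}
\[
\renewcommand\arraystretch{1.15}
\begin{array}{|c|c|c|}
\hline
C_2\bmod7&C_1\equiv1\ (\mathrm{mod}\ 7)&C_1\equiv-1\ (\mathrm{mod}\ 7)\\
\hline
0&(8,2,1^2)&(4,2,1^6)\\
1&(4,3,2^2,1)&(5,4,2,1)\\
2&(5,2^2,1^3)&(6,3,1^3)\\
3&(9,3)&(2^3,1^6)\\
4&(4^2,1^4)&(6,2^3)\\
5&(3^4)&(4^3)\\
6&(6,1^6)&(7,1^5)\\
\hline
\end{array}
\]
\end{table}

The Andrews refinement does not lift to the modulus $25$, since
$p_0(24)=1165$. By contrast, the refinement by completeness lifts to all powers
of $7$ and $11$, with the same moduli as in \eqref{eq:WA}.

\begin{theorem}\label{thm:powers}
Let $t\in\{7,11\}$, $k\ge1$ and $24n\equiv1\pmod{t^k}$. For every type $T$ that
permutes $\F_t$, the number $p(T,n)$ is divisible by $7^{\fl{k/2}+1}$ if $t=7$,
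and by $11^k$ if $t=11$. So are the number of complete partitions of $n$ and
the number of incomplete partitions of $n$.
\end{theorem}

Once \eqref{eq:product} is known, this is an application of the method of
Watson, Atkin and Gordon. Petta Mestrige \cite{PM1,PM2} has treated general
products $E(q)^{-c}E(q^t)^{-d}$ in this way. We give the short argument for the
two products we need.

\begin{proof}
The last sentence of the theorem follows from the rest and \eqref{eq:WA}. Let
$U\sum a(m)q^m=\sum a(tm)q^m$ and $\phi=q^\delta E(q^{t^2})/E(q)$. Define
\[
L_1=tq^\delta\frac{E(q^t)^{t+1}}{E(q)^{t+1}},\qquad
L_{k+1}=\begin{cases}U(L_k),&k\text{ odd},\\
U(\phi L_k),&k\text{ even}.\end{cases}
\]
From \eqref{eq:product} and the rule $U(f(q^t)g(q))=f(q)\,Ug(q)$, induction
gives
\[
L_k=\begin{cases}
E(q^t)\sum_mp\bigl(T,t^km-\frac{t^{k+1}-1}{24}\bigr)q^m,&k\text{ odd},\\[3pt]
E(q)\sum_mp\bigl(T,t^km-\frac{t^k-1}{24}\bigr)q^m,&k\text{ even}.
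\end{cases}
\]
It therefore suffices to show that $L_k$ is divisible by the stated power of
$t$.

We use the following known facts. There are series $J_a=q^a+\cdots\in\Z[[q]]$,
$a\ge1$, with $L_1=tJ_\delta$, such that for $e=0,1$
\[
U(\phi^eJ_a)=\sum_{b\ge1}c_e(a,b)J_b
\]
is a finite sum with integer coefficients whose $t$-adic orders satisfy
\begin{align}
\operatorname{ord}_7c_e(a,b)&\ge\fl{\frac{7b-a-2e-1}4}&&(t=7),
\label{eq:ord7}\\
\operatorname{ord}_{11}c_e(a,b)&\ge\fl{\frac{11b-a-5e+s(a,b)}{10}}&&(t=11).
\label{eq:ord11}
\end{align}
For $t=7$ one takes $J_a=g^a$ with $g=qE(q^7)^4/E(q)^4$. Then
$U(\phi^eg^a)=g^{-a}U(\phi^{4a+e})$, and \eqref{eq:ord7} is Watson's bound
$\fl{(7j-2r-1)/4}$ for the order of the coefficient of $g^j$ in $U(\phi^r)$;
see \cite{G1} or \cite[Section 3]{PM2}. For $t=11$ the $J_a$ are Atkin's basis
functions as modified by Gordon, and \eqref{eq:ord11} is \cite[(17)]{Go},
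reproduced in \cite{PM1}. The integers $s(a,b)$ depend on $a$ and $b$ mod $5$
and are tabulated there. We need only that $s(a,b)\ge-1$ and $s(a,1)\ge6$.

Let $X_m$ be the $\Z$-span of the series $t^{\fl{a/m}}J_a$, $a\ge1$.

For $t=7$ we have $7b\ge7+4\fl{b/3}$ and $a\le2+4\fl{a/3}$. So \eqref{eq:ord7}
gives
\[
\operatorname{ord}_7c_e(a,b)\ge\fl{b/3}-\fl{a/3}+1-e.
\]
Thus $U(X_3)\subseteq7X_3$ and $U(\phi X_3)\subseteq X_3$. Since
$L_1=7J_2\in7X_3$, we get $L_k\in7^{\fl{k/2}+1}X_3$.

For $t=11$ we have $11b+s(a,b)\ge17+10\fl{b/3}$, and also $a\le5+10\fl{a/6}$
and $a\le2+10\fl{a/3}$. So \eqref{eq:ord11} gives
\begin{align*}
\operatorname{ord}_{11}c_0(a,b)&\ge\fl{b/3}-\fl{a/6}+1,\\
\operatorname{ord}_{11}c_1(a,b)&\ge\fl{b/3}-\fl{a/3}+1.
\end{align*}
Thus $U(X_6)\subseteq11X_3$ and $U(\phi X_3)\subseteq11X_3$. Since
$X_3\subseteq X_6$ and $L_1=11J_5\in11X_6$, we get $L_k\in11^kX_3$ for all
$k\ge2$.
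\end{proof}

\section{The qrank}\label{sec:qrank}

In this section $t$ is $7$ or $11$, so that $t-\delta$ is $5$ or $6$ and
$p(t-\delta)=t$. We look for a statistic on all partitions of $tn-\delta$ such
that each of its classes is split evenly by a crank.

No nontrivial linear function of $r_0,\dots,r_{t-1}$ will do. To see this, let
$f$ map $\F_t$ to an abelian group, and suppose that each value of
$\sum_if(i)r_i$ is taken by a multiple of $t$ partitions of $t-\delta$. Then
the statistic is constant on these partitions. Hence $f$ is constant on the
contents of the cells that can be added to any one partition of $t-\delta-1$.
For $t=7$, the partitions $(4)$ and $(3,1)$ give the sets of contents
$\{4,-1\}$ and $\{3,0,-2\}$. For $t=11$, the partitions $(5)$, $(4,1)$ and
$(3,2)$ give $\{5,-1\}$, $\{4,0,-2\}$ and $\{3,1,-2\}$. Their conjugates give
the negatives of these sets. In both cases the sets link all residues mod $t$.
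So $f$ is constant, and the statistic depends only on the weight.

A quadratic function does work. Put
\[
\sigma_k(\pi)=\sum_{i=0}^{t-1}(i-h)^kn_i.
\]
The residue of $\sigma_{t-3}$ mod $t$ is the $t$-core crank of \cite{GKS}. We
define
\begin{equation}\label{eq:qrank}
\qrank(\pi)=\sigma_{t-4}(\pi)-2\sigma_{t-3}(\pi)^2.
\end{equation}

\begin{theorem}\label{thm:qrank}
Let $t\in\{7,11\}$. For every $n$ and every residue $r$, the $t$-core crank
mod $t$ divides the partitions of $tn-\delta$ with $\qrank\equiv r\pmod t$ into
$t$ equal classes. For all large $n$, every residue $r$ occurs.
\end{theorem}

\begin{proof}
We show that the qrank is constant mod $t$ on the orbits constructed in
\cite{GKS}, and begin by recalling that construction in a suitable labelling.
Table \ref{tab:basis} defines partitions $\pi_0,\dots,\pi_h$ of $t-\delta$. We
put $\pi_{-u}=\pi_u'$ and read $u$ mod $t$.

\begin{table}[ht]
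\caption{}\label{tab:basis}
\[
\renewcommand\arraystretch{1.15}
\begin{array}{|c|c|c|c|c|}
\hline
&\multicolumn{2}{c|}{t=7}&\multicolumn{2}{c|}{t=11}\\
u&\pi_u&\vec n^{(u)}&\pi_u&\vec n^{(u)}\\
\hline
0&(3,1^2)&\vec e_2-\vec e_4&(3,2,1)&\vec e_0+\vec e_2-\vec e_8-\vec e_{10}\\
1&(2^2,1)&\vec e_0+\vec e_1-\vec e_4-\vec e_6&(3^2)&
\vec e_1+\vec e_2-\vec e_9-\vec e_{10}\\
2&(2,1^3)&\vec e_1-\vec e_3&(3,1^3)&\vec e_2-\vec e_7\\
3&(1^5)&\vec e_0-\vec e_2&(5,1)&\vec e_4-\vec e_9\\
4&&&(1^6)&\vec e_0-\vec e_5\\
5&&&(4,2)&\vec e_0+\vec e_3-\vec e_9-\vec e_{10}\\
\hline
\end{array}
\]
\end{table}

Conjugation replaces $n_i$ by $-n_{t-1-i}$. From the table one checks that
\begin{equation}\label{eq:values}
\sigma_{t-3}(\pi_u)\equiv u,\qquad\sigma_{t-4}(\pi_u)\equiv2u^2-2\pmod t,
\end{equation}
and that, for $u\ne u'$, $\norm{\vec n^{(u)}-\vec n^{(u')}}^2$ equals $6$ if
$u-u'\equiv\pm3$ and $4$ otherwise.

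By \eqref{eq:weightv}, the vectors $\vec y_u=\vec n^{(u)}+\vec\rho/t$ have
squared length $2$. So $\vec y_u\cdot\vec y_{u'}$ is $-1$ if $u-u'\equiv\pm3$
and $0$ for all other $u\ne u'$. This is the Gram matrix of the vectors
$\vec e_u-\vec e_{u+3}$. Hence the $\vec y_u$ span a lattice isometric to
$\Lambda$, and their only relation is $\sum_u\vec y_u=0$. The differences
$\vec y_u-\vec y_0=\vec n^{(u)}-\vec n^{(0)}$ span a sublattice of index $t$ in
it. By \eqref{eq:weightn} they lie in
$\{\vec x\in\Lambda:\sum_iix_i\equiv0\pmod t\}$, which has index $t$ in
$\Lambda$. Comparing volumes shows that they span this last lattice.

Therefore the $n$-vectors of partitions of weight $\equiv-\delta\pmod t$ are
precisely the vectors
\[
\vec n=\sum_u\alpha_u\vec n^{(u)},\qquad
\vec\alpha\in\Z^t,\quad\sum_u\alpha_u=1,
\]
and $\vec n$ determines $\vec\alpha$. By \eqref{eq:weightv} and
\eqref{eq:values},
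\begin{align*}
\abs\pi+\delta&=t\sum_u(\alpha_u^2-\alpha_u\alpha_{u+3})
+t\sum_i\abs{\pihat_i},\\
\sigma_{t-3}(\pi)&\equiv\sum_uu\alpha_u\pmod t,\\
\qrank(\pi)&\equiv\sum_{u,u'}(u-u')^2\alpha_u\alpha_{u'}-2\pmod t.
\end{align*}
Replace each $\alpha_u$ by $\alpha_{u-1}$ and keep the $t$-quotient. This
bijection preserves the weight and the qrank mod $t$, and it adds $1$ to the
crank mod $t$. The first assertion follows.

Finally, the vector with $\alpha_{\pm1}=m$, $\alpha_0=1-2m$ and all other
entries zero gives $\qrank\equiv4m-2$, which covers every residue. Varying the
$t$-quotient then produces every larger weight in the progression.
\end{proof}

\section{Concluding remarks}

At $t=5$ a single statement covers all partitions in the progression, keeps
track of the srank, and supplies a crank. By \eqref{eq:fail}, these three
features cannot occur together at $t=7$ or $11$. Theorem \ref{thm:main} keeps
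the srank and the crank, and identifies exactly the types for which this is
possible. Theorem \ref{thm:qrank} keeps all partitions and the crank, and
replaces the srank.

The congruence for incomplete partitions was obtained by subtraction, and we
have no crank for it. This leaves the following question.

\medskip\noindent
\textbf{Problem}. Is there a natural statistic that divides the partitions of
$7n+5$ with $C_1\not\equiv\pm1\pmod7$ into seven equal classes?

\begin{thebibliography}{99}

\bibitem{AB} S.~Ahlgren and M.~Boylan, \emph{Arithmetic properties of the
partition function}, Invent. Math. \textbf{153} (2003), 487--502.

\bibitem{An} G.~E. Andrews, \emph{On a partition function of Richard Stanley},
Electron. J. Combin. \textbf{11}(2) (2004), \#R1.

\bibitem{AG} G.~E. Andrews and F.~G. Garvan, \emph{Dyson's crank of a
partition}, Bull. Amer. Math. Soc. \textbf{18} (1988), 167--171.

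\bibitem{At} A.~O.~L. Atkin, \emph{Proof of a conjecture of Ramanujan},
Glasgow Math. J. \textbf{8} (1967), 14--32.

\bibitem{ASD} A.~O.~L. Atkin and P.~Swinnerton-Dyer, \emph{Some properties of
partitions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 84--106.

\bibitem{BG1} A.~Berkovich and F.~G. Garvan, \emph{On the Andrews-Stanley
refinement of Ramanujan's partition congruence modulo $5$},
arXiv:math/0401012.

\bibitem{BG2} A.~Berkovich and F.~G. Garvan, \emph{On the Andrews-Stanley
refinement of Ramanujan's partition congruence modulo $5$ and generalizations},
Trans. Amer. Math. Soc. \textbf{358} (2006), 703--726.

\bibitem{BG3} A.~Berkovich and F.~G. Garvan, \emph{The BG-rank of a partition
and its applications}, Adv. in Appl. Math. \textbf{40} (2008), 377--400.

\bibitem{Di} L.~E. Dickson, \emph{The analytic representation of substitutions
on a power of a prime number of letters with a discussion of the linear group},
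Ann. of Math. \textbf{11} (1896/97), 65--120.

\bibitem{Dy} F.~J. Dyson, \emph{Some guesses in the theory of partitions},
Eureka \textbf{8} (1944), 10--15.

\bibitem{G1} F.~G. Garvan, \emph{A simple proof of Watson's partition
congruences for powers of $7$}, J. Austral. Math. Soc. Ser. A \textbf{36}
(1984), 316--334.

\bibitem{G2} F.~G. Garvan, \emph{More cranks and $t$-cores}, Bull. Austral.
Math. Soc. \textbf{63} (2001), 379--391.

\bibitem{GKS} F.~Garvan, D.~Kim and D.~Stanton, \emph{Cranks and $t$-cores},
Invent. Math. \textbf{101} (1990), 1--17.

\bibitem{Go} B.~Gordon, \emph{Ramanujan congruences for $p_{-k}$ (mod $11^r$)},
Glasgow Math. J. \textbf{24} (1983), 107--123.

\bibitem{In} A.~E. Ingham, \emph{A Tauberian theorem for partitions}, Ann. of
Math. (2) \textbf{42} (1941), 1075--1090.

\bibitem{PM1} S.~Petta Mestrige, \emph{Congruences modulo powers of $11$ for
some eta-quotients}, arXiv:1906.00428.

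\bibitem{PM2} S.~Petta Mestrige, \emph{Congruences for a class of eta-quotients
and their applications}, arXiv:2010.01594.

\bibitem{St} R.~P. Stanley, \emph{Some remarks on sign-balanced and
maj-balanced posets}, Adv. in Appl. Math. \textbf{34} (2005), 880--902.

\bibitem{Sw} H.~Swisher, \emph{The Andrews-Stanley partition function and
$p(n)$: congruences}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1175--1185.

\bibitem{Wa} G.~N. Watson, \emph{Ramanujans Vermutung \"uber
Zerf\"allungsanzahlen}, J. Reine Angew. Math. \textbf{179} (1938), 97--128.

\bibitem{X} H.~Xiong, \emph{Sharp Euler-factor positivity for the
BG-rank-refined five-core crank}, arXiv:2610.28186.

\end{thebibliography}

\end{document}
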